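\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Trimmed Inclusion--Exclusion and Graphs of Growing Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an inclusion--exclusion sum over $m$ pairwise conflicts among $2^H$ candidate solutions can be cut off at rank $O(H)$ and still give the exact count. What remains is a network with $O(H\log(2+m/H))$ wires, which can be evaluated by the interpolation method behind the recent refutations of the Exponential Time Hypothesis.

As a result, the proper $k$-colourings of any $n$-vertex graph can be counted in time $2^{o(n)}$ for $k\le 2^{(\log n)^{1/4-\epsilon}}$, and its partitions into $k$ dominating sets for $k\le 2^{(\log n)^{1/6-\epsilon}}$. In particular, the Chromatic Number and the Domatic Number can be computed in subexponential time on graphs whose average degree obeys these respective bounds. The algorithms are randomised and use polynomial space, and the proofs are self-contained. The case of arbitrary graphs remains open.
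\end{abstract}

\section{Introduction}

Inclusion--exclusion counts the objects that avoid a list of defects by a signed sum over sets of defects. With uncovered vertices as the defects, it gives the Chromatic Number and the Domatic Number of an $n$-vertex graph in time within a polynomial factor of $2^n$ \cite{BHK09}. Bj\"orklund, Husfeldt, Kaski, and Koivisto \cite{BHKK08} showed that for graphs of maximum degree $\Delta$ most terms of this sum can be skipped. They obtained running times $(2-\epsilon)^n$, with $\epsilon$ exponentially small in $\Delta$.

In October 2026, OpenAI \cite{Ope26} and Anthropic \cite{Ant26} announced subexponential algorithms for 3-SAT. By standard reductions \cite{IPZ01}, both graph problems then take time $2^{o(n)}$ for constant $\Delta$. What remains of the question in \cite{BHKK08} is how fast the degree, or the number of parts, may grow with $n$.

One would like the answer to be that no restriction is needed. We do not prove this, nor do we obtain a bound $(2-\epsilon)^n$ for all graphs. We prove that the degree and the number of parts can grow faster than every power of $\log n$.

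\subsection{Results}

Throughout, logarithms are binary and
\[
\lambda=\frac{(\log\log n)^{5/2}}{\sqrt{\log n}}\,.
\]
All our algorithms use polynomial space and give the exact answer except with probability $2^{-\Omega(n)}$.

A set of vertices is \emph{dominating} if it meets the closed neighbourhood of every vertex. The \emph{domatic number} is the largest number of parts in a partition of the vertices into dominating sets. For an arbitrary $n$-vertex graph and $2\le k\le n^{1/1000}$, we count the partitions into $k$ dominating sets in time
\[
2^{O(\lambda n\log^2k\,\log(k\log n))}\,.
\]
The \emph{chromatic number} is the least $k$ for which the graph has a proper $k$-colouring. For the same range of $k$, we count the proper $k$-colourings in time
\[
2^{O(\lambda n\log k\,\log(k\log n))}\,.
\]
Neither bound depends on the density of the graph. For sparse graphs they give the last column of the following table, where $d$ is the average degree.

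\medskip
\centerline{\small
\begin{tabular}{l|ccc}
 & $(2-\epsilon)^n$ by \cite{BHKK08} & $2^{o(n)}$ by direct encoding & $2^{o(n)}$ here\\\hline
\rule{0ex}{1.4em}Domatic Number & $\Delta=O(1)$ & $\Delta\log\Delta=o(\sqrt{\log n})$ & $d\le2^{(\log n)^{1/6-\epsilon}}$\\
\rule{0ex}{1.4em}Chromatic Number & $\Delta=O(1)$ & $\Delta\log\Delta=o(\sqrt{\log n})$ & $d\le2^{(\log n)^{1/4-\epsilon}}$
\end{tabular}}
\medskip

The middle column comes from the $2^{O(N/\sqrt{\log N})}$ bound of \cite{Ope26,Ant26} for Boolean constraint satisfaction of total size $O(N)$, as stated in \cite[Theorem~2.2]{KKN26}. Copying every colour to every neighbour gives $N=O(n\Delta\log\Delta)$.

For colouring there is a better known route, through clauses of width $2\lceil\log k\rceil$ on $n\lceil\log k\rceil$ variables. According to \cite{KKN26}, satisfiability is known to be subexponential in the number of variables for widths $o((\log n)^{1/4}/\sqrt{\log\log n})$. If the cost is quadratic in the width, as this threshold suggests, that route reaches $\log k$ of about $(\log n)^{1/6}$. So for Chromatic Number our gain is in the exponent of $\log n$. For Domatic Number the corresponding clauses have width at least $\Delta$, and we know of no earlier subexponential algorithm that handles even degree $\log n$.

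Before \cite{Ope26,Ant26}, bounds $(2-\epsilon_k)^n$ for $k$-colouring had been found for $k=5,6$ by Zamir \cite{Zam21}, and for every fixed $k$ by Pratt \cite{Pra26} and Zamir \cite{Zam26}. Partitions into \emph{small} sets have been treated very recently. Koana, Kumabe, and Nederlof \cite{KKN26} and Chen, Mao, and Zhang \cite{CMZ26} solve Set Cover in subexponential time for sets of size $o(\sqrt{\log n})$ and $o(\log n)$, respectively. Our parts have average size $n^{1-o(1)}$, so those results do not apply.

The two graph problems are instances of general statements. The bound for colouring holds for any binary constraints over a domain of size $k$ (Theorem~\ref{thm: pairs}). A bound like that for dominating sets holds for the partition and packing numbers of any set family described by few clauses of unrestricted width (Corollary~\ref{cor: families}).

\subsection{Techniques}

We take violated constraints as the defects. The full inclusion--exclusion sum is then far too long. Stopping it at some rank $T$, as in the Bonferroni inequalities, is exact only for candidates with at most $T$ violations.

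We multiply the truncated sum by a second polynomial of degree $T$, made of random parity tests in the manner of Razborov and Smolensky \cite{Raz87,Smo87}. On a candidate with many violations, this second factor is divisible by a large power of two. A related use of divisibility to discard terms appears in \cite{BHL17}. The rank $T$ needs to exceed only a constant times the logarithm of the number of candidates, whatever the number of constraints.

A term of the trimmed sum names few constraints, so it has a short description. We divide this description among $n^{\Omega(1)}$ parties, writing each piece as the rank of a subset, as is done in \cite{KKN26}. The result is a network that can be contracted in time subexponential in its number of wires.

That last step is not new. Contraction in subexponential time is due to \cite{Ope26,Ant26}, with a better bound than ours; see also \cite{MP26}. We include a short proof of the counting form that we need, so that nothing here depends on those preprints. It follows the outline of the interpolation method of \cite{Ope26} given in \cite{CMZ26}. It uses the approximation of parity by a polynomial of low degree \cite{Smo87,AW17} and two-hop routing \cite{VB81}.

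For dominating sets a violation is itself a long conjunction, and we apply the trimming twice. To remove the dependence on density we use two known branching rules, those of Kleitman and Winston \cite{KW82} and of Schuler \cite{Sch05}.

\subsubsection*{Notation}
We write $[m]=\{1,\ldots,m\}$ and $\binom m{\le t}=\sum_{i\le t}\binom mi$. For $1\le t\le m$ we have $\binom m{\le t}\le(em/t)^t$. Hence, for all $t\ge1$,
\begin{equation}\label{eq: binomial}
\log\binom m{\le t}=O\bigl(t\log(2+m/t)\bigr)\,.
\end{equation}
We assume that $n$ is sufficiently large.

\section{Trimming by Rank}

The aim of this section is Theorem~\ref{thm: sieve}, which counts tuples that avoid a list of pairwise conflicts. The first subsection is expository and the second describes the trimming.

\subsection{Contracting a network}

A \emph{network} consists of \emph{parties} and of Boolean variables called \emph{wires}, each of which joins two parties. Every party has an integer-valued function of its wires. The \emph{value} of the network is the sum, over all assignments to the wires, of the product of these functions.

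\begin{lem}[after \cite{Ope26,Ant26}]\label{lem: contraction}
Let $Q$ be sufficiently large and let $N\ge8^Q$. Consider a network with at most $N$ wires and at most $N$ parties. Suppose that every party has at most $N/2^Q$ wires and that all function values have at most $L$ bits. Then the value of the network can be computed with
\[
2^{O(N\log^{5/2}Q/\sqrt Q)}\,(NL)^{O(1)}
\]
steps and function evaluations. Apart from the evaluations, the space is $(NL)^{O(1)}$.
\end{lem}

\begin{proof}
Let $K=2^Q$. We identify the points of the cube $\{0,1\}^Q$ with subsets of $[Q]$ and add them modulo $2$.

\emph{Making the wiring uniform.} Place the parties one at a time, each at a point that so far has the fewest wire ends. Every point receives at most $3N/K$ wire ends.

Orient the wires arbitrarily. For every ordered pair of points $(\alpha,\beta)$, spread the wires from $\alpha$ to $\beta$ as evenly as possible over the $K$ points $\gamma$. Replace each such wire by one from $\alpha$ to $\gamma$ and one from $\gamma$ to $\beta$, and let $\gamma$ check that the two are equal. From any point to any point there are at most $3N/K^2+K\le4N/K^2$ first hops, and at most as many second hops.

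Add wires that are forced to be $0$ until exactly $b=\lfloor8N/K^2\rfloor$ wires lead from every point to every point, itself included. The number of wires is now $M=K^2b\le8N$.

Let $x_{\alpha,g,\ell}$ be the $\ell$th wire from $\alpha$ to $\alpha+g$, and let $x_\alpha$ collect the wires that leave $\alpha$. Let $\tau_g$ be the translation operator $(\tau_gf)(\alpha)=f(\alpha+g)$. The value of the network is
\begin{equation}\label{eq: value}
Z=\sum_{x\in\{0,1\}^M}\prod_\alpha F_\alpha(x_\alpha,y_\alpha)\,,\qquad
y_{\cdot,g,\ell}=\tau_g\,x_{\cdot,g,\ell}\,,
\end{equation}
where $F_\alpha$ is the product of the functions and checks placed at $\alpha$. Extend $F_\alpha$ to a multilinear polynomial in its $Kb$ incoming variables $y_\alpha$. The extension can be evaluated by summing over $2^{Kb}$ Boolean points.

\emph{Deforming the wiring.} Put
\[
R=\bigl\lceil3\sqrt{Q\ln Q}\,\bigr\rceil,\qquad
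\rho=\bigl\lceil\tfrac12\log Q\bigr\rceil,\qquad
r=2^\rho,\qquad J=\lfloor Q/\rho\rfloor\,.
\]
Choose disjoint sets $I_1,\ldots,I_J\subseteq[Q]$ of size $\rho$. For an indeterminate $z$, let $u_i(z)=1-z/j$ if $i\in I_j$, and let $u_i(z)=1$ if $i$ lies in no $I_j$.

For each $g$, let $P_g$ be a polynomial of degree at most $R$ with $P_g(w)=(-1)^w$ for all integers $w$ such that $\bigl|w-|g|/2\bigr|\le R/2$. There are at most $R+1$ such integers, so $P_g$ exists. Define the $K\times K$ matrices
\[
\Phi_g(z)=P_g\Bigl(\sum_{i\in g}\tfrac12\bigl(1-u_i(z)\tau_{\{i\}}\bigr)\Bigr),
\qquad \Psi_g=\tau_g-\Phi_g(0)\,.
\]
The entries of $\Phi_g(z)$ are polynomials of degree at most $R$.

The characters $\chi_\sigma(\alpha)=(-1)^{|\sigma\cap\alpha|}$ form an orthogonal basis of eigenvectors of both $\tau_g$ and $\Phi_g(0)$. The eigenvalues are $(-1)^{|\sigma\cap g|}$ and $P_g(|\sigma\cap g|)$, respectively. Call $\sigma$ \emph{exceptional} for $g$ if $\bigl||\sigma\cap g|-|g|/2\bigr|>R/2$. Then $\Psi_gf$ is determined by the inner products $\langle f,\chi_\sigma\rangle$ with $\sigma$ exceptional. By Hoeffding's inequality, the fraction of exceptional $\sigma$ is at most $2e^{-R^2/(2Q)}\le Q^{-4}$.

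Let $Z(z)$ be the sum in \eqref{eq: value} with $\tau_g$ replaced by $\Phi_g(z)+\Psi_g$. Then $Z(0)=Z$. The product has degree at most $M$ in the variables $y$, so $Z(z)$ has degree at most $RM$. Put $q=\lfloor RM/J\rfloor$. Since $J(q+1)>RM$, Hermite interpolation recovers $Z(z)$ from its residues modulo $(z-j)^{q+1}$ for $j=1,\ldots,J$.

\emph{Computing one residue.} Fix $j$, and split the cube into $r$ \emph{parts} according to the coordinates in $I_j$. The matrix $\Phi_g(j)$ is a polynomial in translations that preserve every part. Hence every entry of $\Phi_g(z)$ between different parts is divisible by $z-j$.

Let $W_a$ be the set of the $M/r$ wires that leave points of part $a$, and let $x^a$ be the restriction of $x$ to $W_a$. Let $\nu_a(x^a)$ be the list of the sums
\[
\sum_{\alpha\text{ in part }a}\chi_\sigma(\alpha)\,x_{\alpha,g,\ell}\,,
\]
taken over all $g$, all $\ell$, and all $\sigma$ exceptional for $g$. The list consists of at most $M/Q^4$ integers in $[-K,K]$.

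Fix values $\nu_1,\ldots,\nu_r$ for these lists. For the $x$ that produce them, all vectors $\Psi_g\,x_{\cdot,g,\ell}$ are known constants. Substitute these constants, and let $G_a(x^a,\xi)$ be the product of the factors $F_\alpha$ with $\alpha$ in part $a$. Here $\xi$ stands for the wires outside $W_a$. Each variable of $\xi$ enters through an entry divisible by $z-j$. So a monomial of degree $i$ in $\xi$ has a coefficient divisible by $(z-j)^i$.

For a set $S$ of wires outside $W_a$, consider the Moebius transform
\[
\widehat G_a(x^a,S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\,G_a(x^a,1_{S'})\,.
\]
It is the sum of the coefficients of the monomials whose variables are exactly those in $S$. It is therefore divisible by $(z-j)^{|S|}$. By Moebius inversion, $G_a(x^a,1_X)=\sum_{S\subseteq X}\widehat G_a(x^a,S)$. Multiplying over the parts and dropping the terms divisible by $(z-j)^{q+1}$ gives
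\begin{equation}\label{eq: residue}
Z(z)\equiv\sum_{\nu_1,\ldots,\nu_r}\ \sum_{|S_1|+\cdots+|S_r|\le q}\ \prod_{a=1}^r\ \sum_{x^a}\widehat G_a(x^a,S_a)\pmod{(z-j)^{q+1}}\,.
\end{equation}
Here $S_a$ is disjoint from $W_a$. The innermost sum is over the $x^a$ that satisfy $\nu_a(x^a)=\nu_a$ and equal $1$ on $W_a\cap(S_1\cup\cdots\cup S_r)$.

\emph{Cost.} We evaluate \eqref{eq: residue} term by term. Up to a polynomial factor this takes
\[
(2K+1)^{rM/Q^4}\cdot\binom{rM}{\le q}\cdot2^{M/r}\cdot2^q\cdot2^{Kb}
\]
steps and evaluations. We have $r=\Theta(\sqrt Q)$, $q=\Theta(M\log^{3/2}Q/\sqrt Q)$, and $Kb=M/K$. By \eqref{eq: binomial}, the logarithm of the product is $O(M\log^{5/2}Q/\sqrt Q)$. All matrix entries have a common denominator of polynomial length. So every partial sum has polynomial length, and the space is polynomial.
\end{proof}

\subsection{A short sieve}

Let $H\ge n$ and $m\le n^{1.01}$ be integers, and let $T$ be the power of two with $64H\le T<128H$. Divide $T$ \emph{buckets} as evenly as possible into $u=\lceil n^{1/10}\rceil$ \emph{classes}.

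A \emph{draw} puts every $e\in[m]$ into a uniformly random bucket and declares it \emph{active} with probability $1/2$. All these choices are independent. Let $E_j$ be the set of elements whose bucket lies in class $j$. A pair $(A,A')$ of subsets of $[m]$ is \emph{admissible} if $|A|\le T$ and $A'$ consists of active elements from distinct buckets. In particular, $|A'|\le T$.

\begin{lem}\label{lem: trim}
Let $\mathcal B$ be a family of at most $2^H$ subsets of $[m]$. In time polynomial in $H$, and without knowing $\mathcal B$, we can produce a draw with the following properties, except with probability $2^{2-H}$. Every $E_j$ has at most $n^{0.92}$ elements, and for every $B\in\mathcal B$,
\begin{equation}\label{eq: trim}
\sum_{\substack{(A,A')\text{ admissible}\\A\cup A'\subseteq B}}(-1)^{|A|+|A'|}\equiv
\begin{cases}1&\text{if }B=\emptyset\\0&\text{otherwise}\end{cases}\pmod{2^H}\,.
\end{equation}
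\end{lem}

\begin{proof}
Let $n_t$ be the number of active elements of $B$ in bucket $t$. The left side of \eqref{eq: trim} factors as
\[
\Bigl(\sum_{i=0}^T(-1)^i\binom{|B|}i\Bigr)\cdot\prod_{t=1}^T(1-n_t)\,.
\]
For $B=\emptyset$ both factors are $1$. For $1\le|B|\le T$ the first factor is $(1-1)^{|B|}=0$.

Suppose that $|B|>T$, and consider a single draw. The probability that $B$ meets at most $T/4$ buckets is at most $\binom T{T/4}4^{-T}\le2^{-T}$. Otherwise, fix $T/4$ buckets that $B$ meets. Their numbers $n_t$ have independent, uniformly distributed parities. By Hoeffding's inequality, fewer than $T/16$ of them are odd with probability at most $e^{-T/32}$. If at least $T/16\ge H$ are odd, the second factor is divisible by $2^H$. So \eqref{eq: trim} fails for some $B\in\mathcal B$ with probability at most
\[
2^H\bigl(2^{-64H}+e^{-2H}\bigr)\le2^{-H}\,.
\]

Each $|E_j|$ is binomially distributed with mean at most $2m/u\le2n^{0.91}$. By Chebyshev's inequality, with probability at least $1/2$ all of them are at most $n^{0.92}$. We redraw until this happens, and give up after $H$ attempts. We give up with probability at most $2^{-H}$. Conditioning on the size bounds at most doubles the probability that \eqref{eq: trim} fails.
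\end{proof}

\subsection{Conflict-free tuples}

A \emph{conflict system} has $p$ \emph{sites} with finite sets of \emph{states} $\Omega_1,\ldots,\Omega_p$, and $m$ \emph{conflicts}. Each conflict consists of two \emph{conditions}, and each condition is a property of the state of one site. We regard the $2m$ conditions as distinct objects even when they express the same property. A tuple $\omega\in\Omega=\Omega_1\times\cdots\times\Omega_p$ \emph{violates} a conflict if it satisfies both of its conditions.

Call the system \emph{tame} if
\begin{enumerate}
\item $p\le n^{1/4}$ and $m\le n^{1.01}$,
\item every site carries at most $n^{0.95}$ conditions, and
\item states are bit strings of length at most $n^{0.95}$, and both membership in $\Omega_i$ and the conditions can be tested in time polynomial in $n$.
\end{enumerate}

\begin{thm}\label{thm: sieve}
Suppose that a tame conflict system has $|\Omega|<2^H$, where $n\le H\le n^{1.01}$. Then the tuples that violate no conflict can be counted in polynomial space and time
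\[
2^{O(\lambda H\log(2+m/H))}\,,
\]
with error probability at most $2^{2-H}$.
\end{thm}

Given a draw, let $C_{ij}$ be the set of conditions at site $i$ that belong to conflicts in $E_j$. The \emph{type} of an admissible pair $(A,A')$ records two lists of numbers. The first consists of $a_j=|A\cap E_j|$. The second consists of the numbers $c_{ij}$ of conditions in $C_{ij}$ that belong to conflicts in $A\cup A'$. Every type satisfies
\begin{equation}\label{eq: type}
\sum_ja_j\le T,\qquad\sum_{i,j}c_{ij}\le4T,\qquad 0\le a_j\le|E_j|,\qquad0\le c_{ij}\le|C_{ij}|\,.
\end{equation}

\medskip\noindent{\small{\bf Algorithm~S.} (\emph{Trimmed sieve.}) Counts the conflict-free tuples of a tame system.
\begin{itemize}
\item[{\bf S1:}] Produce a draw as in Lemma~\ref{lem: trim}. Carry out S2--S5 for every choice of integers $a_j,c_{ij}$ satisfying \eqref{eq: type}.
\item[{\bf S2:}] [Wires.] Make a party for every site and every class. Join site $i$ to class $j$ by $\bigl\lceil\log\binom{|C_{ij}|}{c_{ij}}\bigr\rceil$ wires. They spell the lexicographic rank of a set $X_{ij}\subseteq C_{ij}$ of size $c_{ij}$. A party's function is $0$ if it sees a string that is not a rank.
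\item[{\bf S3:}] [Sites.] The function of site $i$ is the number of states in $\Omega_i$ that satisfy every condition in $\bigcup_jX_{ij}$.
\item[{\bf S4:}] [Classes.] The function of class $j$ is the sum of $(-1)^{|A_j|+|A'_j|}$ over the pairs $A_j,A'_j\subseteq E_j$ with the following properties: $|A_j|=a_j$; the set $A'_j$ consists of active elements from distinct buckets; and the conditions of the conflicts in $A_j\cup A'_j$ are exactly those in $\bigcup_iX_{ij}$.
\item[{\bf S5:}] Compute the value of this network by Lemma~\ref{lem: contraction}.
\item[{\bf S6:}] Output the sum of the values, reduced modulo $2^H$.
\end{itemize}}

\begin{proof}[Proof of Theorem~\ref{thm: sieve}]
Let $B(\omega)$ be the set of conflicts violated by $\omega$. Apply Lemma~\ref{lem: trim} to the family of the sets $B(\omega)$, and sum \eqref{eq: trim} over $\omega$. Modulo $2^H$, the number of conflict-free tuples equals
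\begin{equation}\label{eq: trimmed sum}
\sum_{(A,A')\text{ admissible}}(-1)^{|A|+|A'|}\,\bigl|\{\omega\in\Omega: A\cup A'\subseteq B(\omega)\}\bigr|\,.
\end{equation}
The number is less than $2^H$, so this residue determines it.

Every bucket lies within one class. So the admissible pairs of a given type correspond bijectively to the choices of sets $X_{ij}$ together with pairs $(A_j,A'_j)$ as in S4. For such a choice, the cardinality in \eqref{eq: trimmed sum} is the product of the functions in S3. Hence the network of a type has as its value the contribution of that type to \eqref{eq: trimmed sum}. This proves correctness.

There are at most $(2m+1)^{(p+1)u}=2^{O(n^{0.4})}$ types. The sets $C_{ij}$ partition the $2m$ conditions. So, by \eqref{eq: type} and \eqref{eq: binomial}, the number of wires is at most
\[
pu+\log\prod_{i,j}\binom{|C_{ij}|}{c_{ij}}\le pu+\log\binom{2m}{\le4T}=O\bigl(H\log(2+m/H)\bigr)\,.
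\]
Let $N\ge n$ be an integer upper bound of this order, and put $Q=\lfloor(\log n)/25\rfloor$. Then $8^Q\le N$ and $N/2^Q\ge n^{0.96}$.

At most $|C_{ij}|$ wires join site $i$ to class $j$. So a site has at most $n^{0.95}$ wires, and a class has at most $2n^{0.92}$. Exhaustive enumeration evaluates any of the functions in time $2^{O(n^{0.95})}$ and polynomial space. Lemma~\ref{lem: contraction} therefore applies, and it takes time $2^{O(\lambda N)}$ for each type.
\end{proof}

\section{Applications}

We consider assignments of colours from $[k]$ to a set $V$ of $n$ vertices. A \emph{literal} is a pair $(v,c)\in V\times[k]$, and it \emph{holds} if $v$ receives colour $c$. Throughout this section,
\[
2\le k\le n^{1/1000},\qquad D=\lceil k\log^2n\rceil,\qquad H=\lceil n\log k\rceil+1\,.
\]
Thus $H\ge n$ and $k^n<2^H$.

Each algorithm below branches into $2^{o(n)}$ subproblems, explores them depth first, and makes $2^{o(n)}$ calls to Lemma~\ref{lem: trim} and Theorem~\ref{thm: sieve}. Each call errs with probability at most $2^{2-n}$. So the space is polynomial and the total error probability is $2^{-\Omega(n)}$. In a subproblem, some literals are \emph{live}, and we count only the assignments in which every literal that holds is live. Initially all literals are live.

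\subsection{Forbidden pairs}

\begin{thm}\label{thm: pairs}
Given any collection of forbidden pairs of literals on distinct vertices, the assignments in which no forbidden pair holds can be counted in time
\[
2^{O(\lambda n\log k\,\log(k\log n))}\,.
\]
\end{thm}

\begin{proof}
Suppose that some live literal $(v,c)$ forms a forbidden pair with more than $D$ live literals. We branch in two ways.
\begin{enumerate}
\item The literal holds. Delete all its partners and all other literals of $v$.
\item The literal fails. Delete it.
\end{enumerate}
The two branches partition the solutions. Every step deletes a literal, and a step of the first kind deletes more than $D$. So a path in the branching tree has at most $nk$ steps, of which at most $nk/D\le n/\log^2n$ are of the first kind. By \eqref{eq: binomial}, the tree has $2^{O(n/\log n)}$ leaves.

At a leaf, every live literal has at most $D$ live partners. Split $V$ into at most $\lceil n^{1/10}\rceil$ blocks of at most $\lceil n^{0.9}\rceil$ vertices. Take the blocks as sites, with their assignments by live literals as states. Take the forbidden pairs of live literals as conflicts. There are $m\le nkD\le n^{1.01}$ conflicts, and a site carries at most $\lceil n^{0.9}\rceil kD\le n^{0.95}$ conditions. So the system is tame, and $|\Omega|\le k^n<2^H$.

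Since $\log(2+m/H)=O(\log(k\log n))$, Theorem~\ref{thm: sieve} gives the claimed bound at each leaf. The number of leaves is absorbed, because $1/\log n=o(\lambda)$.
\end{proof}

\subsection{Chromatic Number}

\begin{thm}\label{thm: chromatic}
The proper $k$-colourings of an $n$-vertex graph can be counted in time
\[
2^{O(\lambda n\log k\,\log(k\log n))}\,.
\]
Moreover, fix $0<\epsilon<1/4$. If the chromatic number or the average degree is at most $2^{(\log n)^{1/4-\epsilon}}$, then the chromatic number can be computed in time $2^{O(n/(\log n)^\epsilon)}$.
\end{thm}

\begin{proof}
Forbid $\{(v,c),(w,c)\}$ for every edge $vw$ and every colour $c$, and apply Theorem~\ref{thm: pairs}. This proves the first claim.

If $\log k=O((\log n)^{1/4-\epsilon})$, then the exponent is $O(n(\log\log n)^{5/2}/(\log n)^{2\epsilon})$, which is $O(n/(\log n)^\epsilon)$. So a small chromatic number is found by trying $k=1,2,\ldots$ in turn, the case $k=1$ being trivial.

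Suppose instead that the average degree is at most $d=2^{(\log n)^{1/4-\epsilon}}$. Put $k_0=\lceil d\log n\rceil$, and try all $k\le k_0$. Let $U$ be the set of vertices of degree at least $k_0$, so that $|U|\le n/\log n$. A proper colouring of $U$ from a palette of at least $k_0$ colours extends greedily to the whole graph. So if no $k\le k_0$ succeeds, the chromatic number equals that of the subgraph induced by $U$. This can be computed in time $2^{O(|U|)}$ and polynomial space \cite{BHK09}.
\end{proof}

Theorem~\ref{thm: pairs} also counts the homomorphisms into any graph on $k$ vertices within the same bound. Lists of allowed colours can be imposed by deleting literals at the outset.

\subsection{Clauses of unrestricted width}

A \emph{clause} is a set of literals, and it is satisfied if at least one of them holds. Its violation can depend on many vertices, so it is not a conflict in our sense. But the assertion that a \emph{selected} clause is violated is a list of conflicts, one between the selection and each literal. The first use of the sieve ensures that there are few possible selections, and the second handles these conflicts.

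\begin{thm}\label{thm: clauses}
Let $1\le d\le n^{1/1000}$. The assignments that satisfy a given collection of at most $dn$ clauses can be counted in time
\[
2^{O(\lambda n\log k\,\log(2d)\,\log(dk\log n))}\,.
\]
\end{thm}

\begin{proof}
\emph{Shortening the clauses.} Suppose that a clause has more than $D$ live literals. Pick $D$ of them and branch in two ways.
\begin{enumerate}
\item One of the picked literals holds. Replace the clause by the set of picked literals.
\item None of them holds. Delete them.
\end{enumerate}
The two branches partition the solutions. A path has at most $dn$ steps of the first kind and at most $nk/D\le n/\log^2n$ steps of the second kind. So there are $2^{O(n/\log n)}$ leaves. At a leaf, remove the deleted literals from the clauses. Every clause now has at most $D$ literals.

At most $dD\sqrt n$ vertices occur more than $\sqrt n$ times in the clauses. Try all $2^{O(n^{0.51})}$ ways to colour them with live literals. In each case, discard the satisfied clauses and remove the false literals from the others.

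Give each vertex a weight equal to one plus its number of occurrences. Every weight is at most $1+\sqrt n$, and the total is at most $n^{1.01}$. So we can split $V$ greedily into $O(n^{0.11})$ blocks of weight at most $n^{0.9}$.

\emph{The first sieve.} Apply Lemma~\ref{lem: trim} with the clauses as the elements of $[m]$. Let $\mathcal B$ contain, for each of the at most $k^n$ assignments, the set of clauses that it violates. Modulo $2^H$, the number of solutions equals
\begin{equation}\label{eq: first sieve}
\sum_{(A,A')\text{ admissible}}(-1)^{|A|+|A'|}\,\bigl|\{\text{assignments violating every clause of }A\cup A'\}\bigr|\,.
\end{equation}
As before, this residue determines the number.

Group the terms of \eqref{eq: first sieve} by the sizes $a_j=|A\cap E_j|$ and $a'_j=|A'\cap E_j|$. There are $2^{O(n^{0.2})}$ groups, and in each of them $\sum_ja_j\le T$ and $\sum_ja'_j\le T$. The sign is constant on a group. It thus remains to count the triples that consist of $A$ and $A'$ with the given sizes, together with an assignment in which no literal of any clause of $A\cup A'$ holds.

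\emph{The second sieve.} These triples are the conflict-free tuples of the following system.
\begin{itemize}
\item Every block of vertices is a site. Its states are its assignments by live literals, respecting the colours already tried.
\item Every class $j$ is a site. Its states are the pairs $A_j,A'_j\subseteq E_j$ of sizes $a_j$ and $a'_j$ in which $A'_j$ consists of active elements from distinct buckets.
\item For every clause $e\in E_j$ and every literal $(v,c)\in e$ there is a conflict. Its two conditions are that $e\in A_j\cup A'_j$ and that $v$ has colour $c$.
\end{itemize}
There are $O(n^{0.11})$ sites and $m'\le dnD\le n^{1.01}$ conflicts. A block carries at most $n^{0.9}$ conditions, and a class at most $n^{0.92}D\le n^{0.95}$. States have length $O(n^{0.92})$. So the system is tame.

By \eqref{eq: binomial}, the number of tuples is at most
\[
k^n\binom{\lfloor dn\rfloor}{\le T}^2<2^{H'}
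\]
for an integer $H'$ with $n\le H'=O(n\log k\,\log(2d))$. In particular, $H'\le n^{1.01}$. Also $\log(2+m'/H')=O(\log(dk\log n))$. Theorem~\ref{thm: sieve}, applied with $H'$, counts the triples within the claimed time. The factor $2^{O(n/\log n)}$ for the branching and grouping is absorbed.
\end{proof}

\subsection{Domatic Number}

\begin{thm}\label{thm: domatic}
The ordered partitions of an $n$-vertex graph into $k$ dominating sets can be counted in time
\[
2^{O(\lambda n\log^2k\,\log(k\log n))}\,.
\]
Moreover, fix $0<\epsilon<1/6$. If the domatic number is at most $2^{(\log n)^{1/6-\epsilon}}$, then it can be computed in time $2^{O(n/(\log n)^\epsilon)}$. The same holds if the minimum degree, and so in particular if the average degree, obeys this bound.
\end{thm}

\begin{proof}
For every vertex $v$ and colour $c$, take the clause of all literals $(w,c)$ with $w$ in the closed neighbourhood of $v$. An assignment satisfies these $nk$ clauses if and only if every colour class is dominating. Theorem~\ref{thm: clauses} with $d=k$ proves the first claim.

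Merging two parts of a partition into dominating sets gives another such partition. So the domatic number is found by trying $k=2,3,\ldots$ until the count is zero. It is at most one more than the minimum degree. If $\log k=O((\log n)^{1/6-\epsilon})$, then the exponent is $O(n(\log\log n)^{5/2}/(\log n)^{3\epsilon})$, which is $O(n/(\log n)^\epsilon)$.
\end{proof}

The proof uses nothing about domination except that it can be expressed by few clauses. This gives a statement about the packing and partition numbers studied in \cite{BHKK08}.

\begin{cor}\label{cor: families}
Let $\mathcal F$ be a family of subsets of $V$ whose incidence vectors are the satisfying assignments of a given CNF formula with at most $dn$ clauses, of any width. Suppose that $d\ge1$ and $2dk\le n^{1/1000}$. Then the $k$-tuples of members of $\mathcal F$ that partition $V$, and those that are pairwise disjoint, can be counted in time
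\[
2^{O(\lambda n\log k\,\log(dk)\,\log(dk\log n))}\,.
\]
\end{cor}

\begin{proof}
Take one copy of the formula for each colour $c\in[k]$. In that copy, replace `$v$ is a member' by the literal $(v,c)$. Replace `$v$ is not a member' by all the literals $(v,c')$ with $c'\neq c$. This gives at most $dkn$ clauses, and Theorem~\ref{thm: clauses} counts the partitions. For pairwise disjoint tuples, add a colour $k+1$ that has no copy of the formula and collects the unused vertices.
\end{proof}

\section{Concluding Remarks}

The exponent in Theorem~\ref{thm: sieve} is a product of three quantities. They are the logarithm of the number of candidates, the number of bits needed to name one selected conflict, and the saving $\lambda$ from contraction. For colouring, the first is about $n\log k$ and the second about $\log k$. The method stops when $\log^2k$ reaches $\sqrt{\log n}$.

All other steps already tolerate a polynomial number of colours. If the exponent in Lemma~\ref{lem: contraction} could be lowered to $O(N/Q^{2+\epsilon})$, the same proof would count colourings in subexponential time for all $k\le n^{1/1000}$. An exponent $O(N/Q^{3+\epsilon})$ would do the same for partitions into dominating sets. We do not know whether either is possible.

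At the other end of the range, the Set Cover algorithm of \cite{CMZ26} gives the chromatic number in subexponential time when all independent sets have size $o(\log n)$. Between the two ends lie, for instance, the graphs with about $\sqrt n$ colour classes of about $\sqrt n$ vertices each. For these we know of no algorithm that runs in time $(2-\epsilon)^n$ for a constant $\epsilon>0$.

\end{document}
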